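\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\newcommand*{\TV}{\mathrm{TV}}
\newcommand*{\A}{\mathtt{A}}
\newcommand*{\B}{\mathtt{B}}
\newcommand*{\Ct}{\mathtt{C}}
\newcommand*{\D}{\mathtt{D}}
\newcommand*{\amap}{\mathtt{a}}
\newcommand*{\bmap}{\mathtt{b}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\calS}{\mathcal{S}}
\newcommand*{\calW}{\mathcal{W}}
\newcommand*{\sh}{\mathrm{H}}
\newcommand*{\hup}{\overline{\mathrm{h}}}
\newcommand*{\hlo}{\underline{\mathrm{h}}}
\newcommand*{\SBM}{\mathtt{SBM}}
\newcommand*{\join}{\mathsf{J}}
\newcommand*{\st}{\,:\,}
\newcommand*{\eps}{\varepsilon}
\let\mb\mathbf
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
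\DeclarePairedDelimiter{\norm}{\|}{\|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}{Proposition}

\title{Sharp hypotheses for the block model formula\\ for the relative $f$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shriver showed that the relative $f$-invariant of a free group action is the growth rate of an expected number of good models over a stochastic block model which prescribes statistics of radius $m_n$. He assumed that $m_n=o(\log\log n)$, that the prescribed statistics have error $O(1/\log n)$, and that the base process has finite $f$-invariant.

We remove the first assumption and weaken the second to convergence, at no particular rate, in the cut norm. Over a Bernoulli base this reaches the exact threshold for $m_n$, past which the growth rate is an ordinary sofic entropy. A mixing counterexample shows that the third assumption cannot be dropped. We then give a modified formula which does not need it.
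\end{abstract}

\tableofcontents

\section{Introduction, Main Results}

Throughout, $G$ is the free group on generators $s_1,\dots,s_r$, with $r\ge2$. We write $S^\pm=\{s_1^{\pm1},\dots,s_r^{\pm1}\}$ and $q=2r-1$. The ball $B_k$ of radius $k$ about the identity $e$ has $(rq^k-1)/(r-1)\le 2q^k$ elements.

Let $(X,\mu,T)$ be a probability-preserving $G$-system. An \emph{observable} is a measurable map $\alpha\colon X\to\A$ to a finite alphabet. For $E\subseteq G$ put $\alpha^E(x)=(\alpha(T_gx))_{g\in E}$, and let $\alpha^k=\alpha^{B_k}$. The law $\alpha^G_*\mu$ is invariant under the shift $(gx)_h=x_{hg}$. If $\beta\colon X\to\B$ is another observable, $\alpha\beta$ is the pair $(\alpha,\beta)$. We reserve the notation
\[ \nu=\beta^G_*\mu,\qquad \lambda=(\alpha\beta)^G_*\mu . \]

With $\sh$ denoting Shannon entropy, Bowen's $f$-invariant \cite{BowA} and its relative version \cite{BowC} are defined by
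\begin{align*}
F_\mu(\alpha)&=(1-2r)\sh_\mu(\alpha)+\sum_{i=1}^r\sh_\mu(\alpha^{\{e,s_i\}}), & f_\mu(\alpha)&=\inf_kF_\mu(\alpha^k),\\
F_\mu(\alpha\mid\beta)&=F_\mu(\alpha\beta)-F_\mu(\beta), & f_\mu(\alpha\mid\beta)&=\inf_k\lim_{m\to\infty}F_\mu(\alpha^k\mid\beta^m).
\end{align*}
The inner limit exists by martingale convergence. It is obtained by conditioning each entropy in $F_\mu(\alpha^k)$ on $\beta^G$, and we denote it $F_\mu(\alpha^k\mid\beta^G)$.\footnote{The arXiv version of \cite{Shr} writes a supremum over $m$ and identifies it with this limit through its Lemma 3.2(2). That monotonicity statement is not correct: if $\beta^G$ is i.i.d.\ and $\alpha=\beta\circ T_g$ with $\abs g=2$, then $F_\mu(\alpha\mid\beta)=\sh_\mu(\beta)$ while $F_\mu(\alpha\mid\beta^2)=0$. The limit is Bowen's definition and is the quantity which satisfies the chain rule. Our proofs do not depend on the results of \cite{Shr}.}

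\bigbreak

These quantities count labelings of random graphs. Given $\sigma\in\Hom(G,\Sym(n))$, regard $\mb x\in\A^n$ as an observable on $([n],\Unif(n),\sigma)$, and let $P^\sigma_{\mb x}$ be the law of $\mb x^G$. The $\calO$-good models over $\sigma$ form the set $\Omega(\sigma,\calO)=\{\mb x\st P^\sigma_{\mb x}\in\calO\}$. Bowen \cite{BowB} proved that for uniformly random $\sigma$ the growth rate of $\EE\abs{\Omega(\sigma,\calO)}$ decreases to $f_\mu(\alpha)$ as the weak$^*$ neighborhood $\calO$ shrinks to $\alpha^G_*\mu$.

Shriver \cite{Shr} found the relative version of this formula. For an invariant measure $\nu$ on $\B^G$, let $\nu_{m,i}\in\Prob(\B^{B_m}\times\B^{B_m})$ be the joint law of the radius-$m$ patterns seen from $e$ and from $s_i$. Define
\begin{align*}
d^*_m(\nu,\nu')&=\sum_{i=1}^r\norm{\nu_{m,i}-\nu'_{m,i}}_{\TV},\\
d^\square_m(\nu,\nu')&=\sum_{i=1}^r\ \max_{Q,Q'\subseteq\B^{B_m}}\abs{\nu_{m,i}(Q\times Q')-\nu'_{m,i}(Q\times Q')},
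\end{align*}
where $\norm\cdot_\TV$ is half the $\ell^1$ norm. The first is Shriver's distance. The second uses the cut norm of Frieze and Kannan \cite{FK}, and $d^*_{m-1}\le d^\square_m\le d^*_m$.

Given $\sigma_n\in\Hom(G,\Sym(n))$, $\mb y_n\in\B^n$ and radii $m_n$, Shriver's stochastic block model is
\[ \mu_n=\SBM(\sigma_n,\mb y_n,m_n)=\Unif\{\sigma\st d^*_{m_n}(P^\sigma_{\mb y_n},P^{\sigma_n}_{\mb y_n})=0\}. \]
We study the two growth rates
\begin{align*}
\hup(\alpha\mid\beta)&=\inf_{\calO\ni\lambda}\limsup_{n\to\infty}\frac1n\log\EE_{\sigma\sim\mu_n}\abs{\{\mb x\in\A^n\st(\mb x,\mb y_n)\in\Omega(\sigma,\calO)\}},\\
\hup(\alpha)&=\inf_{\calO\ni\alpha^G_*\mu}\limsup_{n\to\infty}\frac1n\log\EE_{\sigma\sim\mu_n}\abs{\Omega(\sigma,\calO)},
\end{align*}
and write $\hlo$ when $\liminf$ replaces $\limsup$. Theorems B and C of \cite{Shr} evaluate the two upper rates when $m_n\to\infty$ and
\begin{equation}\label{eq:old}
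m_n=o(\log\log n),\qquad d^*_{m_n}(P^{\sigma_n}_{\mb y_n},\nu)=O(1/\log n),\qquad f_\mu(\beta)>-\infty .
\end{equation}

\bigbreak

Our main result replaces the first two conditions in \eqref{eq:old} by
\begin{equation}\label{eq:H}\tag{H}
m_n\to\infty\qquad\text{and}\qquad d^\square_{m_n}(P^{\sigma_n}_{\mb y_n},\nu)\to0 .
\end{equation}
Let $\join$ be the set of joinings of $\alpha^G_*\mu$ and $\nu$, and let $\amap,\bmap$ be the two coordinates at $e$ on $(\A\times\B)^G$.

\begin{mainthm}\label{thm:1}
If $f_\mu(\beta)>-\infty$ and \eqref{eq:H} holds, then for every observable $\alpha$
\begin{align}
\hlo(\alpha\mid\beta)=\hup(\alpha\mid\beta)&=f_\mu(\alpha\mid\beta),\label{eq:rel}\\
\hlo(\alpha)=\hup(\alpha)&=\sup_{\lambda'\in\join}f_{\lambda'}(\amap\mid\bmap).\label{eq:join}
\end{align}
\end{mainthm}

No upper bound on $m_n$ is assumed. The radii for which \eqref{eq:H} can be met are determined, up to an additive constant, as follows.

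\begin{mainprop}\label{prop:range}
Let $\beta$ be any observable. If $m_n\to\infty$ and $q^{m_n}\le\frac{\log n}{5\log(\abs\B+1)}$ for large $n$, then some $\sigma_n,\mb y_n$ satisfy $d^*_{m_n}(P^{\sigma_n}_{\mb y_n},\nu)\to0$. Conversely, if $f_\mu(\beta)>-\infty$ and $\nu$ is not purely atomic, then \eqref{eq:H} implies $m_n\le\log_q\log n+O(1)$.
\end{mainprop}

The finiteness hypothesis in Theorem \ref{thm:1} cannot be omitted. Nor is it enough for the distance in \eqref{eq:H} to be small.

\begin{mainthm}\label{thm:2}
In each of the following situations there is a two-valued observable $\alpha$, on an extension of $(\B^G,\nu)$, with $\join=\{\lambda\}$ and
\[ \hlo(\alpha)\ge\hlo(\alpha\mid\beta)\ge0>f_\mu(\alpha\mid\beta). \]
Thus \eqref{eq:rel} and \eqref{eq:join} both fail.
\begin{enumerate}
\item[(a)] The measure $\nu$ is a certain mixing measure on $\{\pm1\}^G$, and $\sigma_n,\mb y_n,m_n$ are arbitrary subject to $m_n\to\infty$ and $P^{\sigma_n}_{\mb y_n}\to\nu$ weak$^*$. Here $\lambda$ is ergodic.
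\item[(b)] The measure $\nu$ is any ergodic measure without atoms, $\delta\in(0,1)$, and $m_n\to\infty$ with $q^{m_n}=o(\log n)$. The $\sigma_n,\mb y_n$ are suitably chosen with $P^{\sigma_n}_{\mb y_n}\to\nu$ weak$^*$ and $\limsup_n d^*_{m_n}(P^{\sigma_n}_{\mb y_n},\nu)\le\delta$.
\end{enumerate}
\end{mainthm}

In (a) the unexpected good models are functions of $\mb y_n$ of such long range that a weak$^*$ neighborhood does not notice the dependence. The remedy is to compare $\mb x$ with $\mb y_n$ at the radius used by the block model. Let
\[ \Omega_{k,m}(\sigma,\eps\mid\mb y)=\big\{\mb x\in\A^n\st\norm{(\mb x^k\mb y^m)_*\Unif(n)-(\alpha^k\beta^m)_*\mu}_\TV<\eps\big\}. \]

\begin{mainthm}\label{thm:3}
Let $\alpha,\beta$ be any observables, allowing $f_\mu(\beta)=-\infty$. Assume \eqref{eq:H}, and that $\mb y_n^{m_n}$, formed over $\sigma_n$, takes $o(n)$ distinct values. Then
\[ f_\mu(\alpha\mid\beta)=\inf_{k,\eps}\limsup_{n\to\infty}\frac1n\log\EE_{\sigma\sim\mu_n}\abs{\Omega_{k,m_n}(\sigma,\eps\mid\mb y_n)}, \]
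and the same holds with $\liminf$.
\end{mainthm}

The condition on the number of values is automatic in the range of the first part of Proposition \ref{prop:range}. So the relative $f$-invariant of every pair of observables is a growth rate of an expected number of good models.

Finally, over a Bernoulli base, Theorem \ref{thm:1} applies up to the radius at which its conclusion becomes false. Call $\Sigma=(\sigma_n)$ \emph{tree-like} if there are radii $\rho_n$ with $\abs{B_{\rho_n}}/\log n\to\infty$ such that $g\mapsto\sigma_n(g)v$ is injective on $B_{\rho_n}$ for all but $o(n)$ points $v$. This is a mild requirement, since for uniformly random $\sigma_n$ the expected number of exceptional points is $O(\abs{B_{\rho_n}}^2)$.

\begin{mainthm}\label{thm:4}
Let $\nu=\kappa^G$ with $\sh(\kappa)>0$, let $\Sigma$ be tree-like, let $m_n\to\infty$, and draw $\mb y_n$ from $\kappa^n$. Almost surely, the following hold for all $\alpha$.
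\begin{enumerate}
\item[(a)] If $\limsup_n\sh(\kappa)\abs{B_{m_n}}/\log n<1$, then \eqref{eq:H}, \eqref{eq:rel} and \eqref{eq:join} hold, and $\hup(\alpha)=f_\mu(\alpha)$.
\item[(b)] If $\liminf_n\sh(\kappa)\abs{B_{m_n}}/\log n>1$, then all four growth rates are unchanged when $\mu_n$ is replaced by the point mass at $\sigma_n$. In particular $\hup(\alpha)$ is the sofic entropy \cite{BowD} of $\alpha^G_*\mu$ along $\Sigma$.
\end{enumerate}
In case (b), \eqref{eq:rel} and \eqref{eq:join} both fail for some $\alpha$.
\end{mainthm}

The cut norm is needed to reach this threshold. The distance $d^*_m$ involves patterns on $\abs{B_m}+q^m\sim\frac{2r-1}{r}\abs{B_m}$ sites, and $n$ points cannot represent their law once the ratio in Theorem \ref{thm:4} exceeds $r/(2r-1)$ by a constant.

We do not treat the critical ratio $1$. We also do not classify the processes with $f_\mu(\beta)=-\infty$ for which \eqref{eq:rel} happens to hold, although Proposition \ref{prop:var} gives a variational expression for its left side in the setting of Theorem \ref{thm:3}.

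\subsection{Related work}

The block models and the formulas \eqref{eq:rel} and \eqref{eq:join} are due to Shriver, as is the compactness argument leading from one formula to the other. We know of no earlier weakening of \eqref{eq:old}; the recent paper \cite{Sho} quotes the theorem with its finiteness hypothesis. For relative entropy along a deterministic sofic approximation, see Hayes \cite{Hay}.

Shriver applies Stirling's formula to each pair of communities, which requires the number of pairs to be small compared with $n$. We count labelings of half-edges by an entropy argument instead. The result extends Bowen's count \cite{BowB} and is related to Vontobel's description of the Bethe entropy by graph covers \cite{Von}. Treating neighborhoods as colors is a device of Bowen and of Bordenave and Caputo \cite{BC}.

Hypothesis \eqref{eq:H} gives no lower bound on the size of a community. To control the small ones we prove a Shannon--McMillan type statement for processes with finite $f$-invariant, Proposition \ref{prop:info}. It combines a pointwise form of an entropy recursion of Seward \cite[Section 3]{Sew} with the Markov operator used by Bufetov \cite{Buf} for spherical averages. The mechanism behind Theorem \ref{thm:4}(b), that distinct neighborhoods determine a graph, comes from shotgun assembly \cite{MR}.

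\subsection*{Organization}
Section \ref{sec:weights} sets up weights and states a transfer lemma for the cut norm. Section \ref{sec:F} contains what we need about $F$ and $f$, and Section \ref{sec:range} proves Proposition \ref{prop:range}. The counting estimates are in Section \ref{sec:count}. Sections \ref{sec:pf1}--\ref{sec:pf4} prove the four theorems in order, and Section \ref{sec:transfer} proves the transfer lemma.

\section{Weights}\label{sec:weights}

As in \cite{BowB,Shr}, a \emph{$\Ct$-weight} $V$ consists of probability measures $V(\cdot,\cdot;s_i)$ on $\Ct^2$, for $i\in[r]$, all $2r$ of whose marginals equal one \emph{vertex measure} $V(\cdot)$. We set $V(c,c';s_i^{-1})=V(c',c;s_i)$. An observable $\xi$ has the weight $W_\xi$ given by the laws of $(\xi,\xi\circ T_s)$; for a labeling $\mb Y$ over $\sigma$ we write $W_{\sigma,\mb Y}$. Every weight is the weight of an observable, namely the coordinate at $e$ of the corresponding $G$-indexed Markov chain. We define $F(W_\xi)=F_\mu(\xi)$.

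Let $d$ and $d^\square$ be the sums over $i\in[r]$ of the total variation distances and of the cut distances between edge measures. Thus $d^*_m$ and $d^\square_m$ are the distances $d$ and $d^\square$ between the weights of radius-$m$ patterns. The total variation distance between vertex measures is at most $d^\square$.

Let $W$ be a $(\D\times\Ct)$-weight, with marginal weights $\pi_\D W$ and $V=\pi_\Ct W$. We say that $W$ \emph{lies over} $V$. Write $W(\cdot\mid c)\in\Prob(\D)$ and $W(\cdot,\cdot\mid c,c';s)\in\Prob(\D^2)$ for the conditional vertex and edge measures, and set
\begin{align*}
F(W\mid\Ct)=F(W)-F(V)&=(1-2r)\sum_cV(c)\,\sh\big(W(\cdot\mid c)\big)\\
&\qquad+\sum_{i,c,c'}V(c,c';s_i)\,\sh\big(W(\cdot,\cdot\mid c,c';s_i)\big).
\end{align*}
In our applications $\D$ is fixed while $\Ct$ grows, so all estimates must be independent of $\Ct$. The first is a classical form of the Alicki--Fannes inequality \cite{AF}. Here and below $\sh(t)$ is the entropy of $(t,1-t)$.

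\begin{lemma}\label{lem:cont}
If $p,p'\in\Prob(\D\times\Ct)$ and $\norm{p-p'}_\TV\le t\le\frac14$, then the conditional entropies of the first coordinate given the second differ by at most $\sh(2t)+3t\log\abs\D$.
\end{lemma}
\begin{proof}
Let $t_c=\norm{p(\cdot\mid c)-p'(\cdot\mid c)}_\TV$. The triangle inequality gives $\sum_cp(c)t_c\le2t$. By Fano's inequality the entropies of $p(\cdot\mid c)$ and $p'(\cdot\mid c)$ differ by at most $\sh(t_c)+t_c\log\abs\D$. Average against $p(c)$ and use concavity. Changing the averaging measure to $p'(c)$ costs at most $t\log\abs\D$.
\end{proof}

The next lemma moves a weight from one base to a nearby one. Its proof is in Section \ref{sec:transfer}.

\begin{lemma}[Transfer]\label{lem:transfer}
For every $\D$ and $\eps>0$ there is $\delta>0$ such that the following holds for every $\Ct$. Let $W$ be a $(\D\times\Ct)$-weight over $V$, with $W(\cdot\mid c)$ chosen arbitrarily when $V(c)=0$. If $d^\square(V,V')<\delta$, then there is a weight $W'$ over $V'$ with $W'(\cdot\mid c)=W(\cdot\mid c)$ for all $c$, and
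\[ d(\pi_\D W',\pi_\D W)<\eps,\qquad F(W'\mid\Ct)\ge F(W\mid\Ct)-\eps . \]
\end{lemma}

\subsection{Patterns as letters}

For an observable $\xi$ with values in $\A^{B_k}$, let $\xi_e$ be its coordinate at $e$. The following observation goes back to \cite{BowB}.

\begin{lemma}\label{lem:consistent}
If $d(W_\xi,W_{\alpha^k})\le t$ for some $\A$-valued observable $\alpha$ on some system, then $\xi=(\xi_e)^k$ outside a set of measure $t\abs{B_k}$. Consequently $d(W_{(\xi_e)^k},W_{\alpha^k})\le t+2rt\abs{B_k}$.
\end{lemma}
\begin{proof}
Call a pair of patterns $(z,z')$ \emph{$s$-consistent} if $z'_g=z_{gs}$ whenever $g,gs\in B_k$. The measure $W_{\alpha^k}(\cdot,\cdot;s)$ is carried by such pairs. Hence, outside a set of measure $t\abs{B_k}$, the pair $(\xi(T_hx),\xi(T_{sh}x))$ is $s$-consistent for every reduced word $sh\in B_k$. For such $x$ and a reduced word $g=t_l\cdots t_1\in B_k$,
\[ \xi(x)_g=\xi(T_{t_1}x)_{t_l\cdots t_2}=\dots=\xi(T_gx)_e .\qedhere \]
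\end{proof}

This lets us fix the communities of the block model in advance. Form $\mb Y_n=\mb y_n^{m_n}$ over $\sigma_n$, and put
\[ V_n=W_{\sigma_n,\mb Y_n},\qquad\calS_n=\{\sigma\st W_{\sigma,\mb Y_n}=V_n\}. \]

\begin{lemma}\label{lem:reduce}
Over every $\sigma\in\calS_n$ we have $\mb y_n^{m_n}=\mb Y_n$. A function of $(\sigma,\mb y_n)$ which is invariant under relabeling $[n]$ has the same expectation under $\mu_n$ as under $\Unif(\calS_n)$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:consistent} with $t=0$. Partition the support of $\mu_n$ according to the value $\mb Y'$ of $\mb y_n^{m_n}$; then $\calS_n$ is one of the parts. Each $\mb Y'$ has the same letter frequencies as $\mb Y_n$, so $\mb Y'=\mb Y_n\circ\tau$ for a permutation $\tau$. Taking coordinates at $e$ shows that $\tau$ preserves $\mb y_n$. Conjugation by $\tau$ is a bijection from the part indexed by $\mb Y'$ onto $\calS_n$, and it preserves the function.
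\end{proof}

All our counts are functions of this kind, so from now on we may take $\sigma$ uniform in $\calS_n$.

\section{Properties of $F$ and $f$}\label{sec:F}

We begin with a case of Bowen's monotonicity under splitting \cite{BowA}.

\begin{lemma}\label{lem:split}
If $\beta$ is a function of $\xi$, then $F_\mu(\xi\beta^m)\le F_\mu(\xi)$ for every $m$.
\end{lemma}
\begin{proof}
Adjoin the coordinates of $\beta^m$ one at a time, in order of word length. Each step replaces an observable $\zeta$ by $\zeta'=(\zeta,\gamma\circ T_t)$, where $\gamma$ is a function of $\zeta$ and $t\in S^\pm$. By subadditivity and invariance,
\[ F_\mu(\zeta')-F_\mu(\zeta)\le(1-2r)\sh_\mu(\zeta'\mid\zeta)+\sum_{s\in S^\pm}\sh_\mu(\zeta'\mid\zeta^{\{e,s\}}). \]
The term $s=t$ vanishes and each of the other $2r-1$ terms is at most $\sh_\mu(\zeta'\mid\zeta)$.
\end{proof}

It follows that $F_\mu(\alpha^k\beta^m)$ is nonincreasing in each index. This gives the chain rule
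\begin{equation}\label{eq:chain}
f_\mu(\alpha\mid\beta)=f_\mu(\alpha\beta)-f_\mu(\beta)\qquad\text{if }f_\mu(\beta)>-\infty .
\end{equation}
Subadditivity also gives $F_\mu(\alpha\mid\beta)\le\sh_\mu(\alpha\mid\beta)$, and $F_\mu(\beta^m)\le F_\mu(\beta)\le\log\abs\B$.

\bigbreak

For the rest of this section take $(X,\mu)=(\B^G,\nu)$, with $\beta$ the coordinate at $e$. Let $I_m(x)$ be minus the logarithm of the measure of the cell of $\beta^m$ containing $x$. For $s\in S^\pm$ define $I_m(x,s)$ in the same way from the pair $(\beta^m,\beta^m\circ T_s)$. The information gained by a step in direction $s$ is
\[ J_m(x,s)=I_m(x,s)-I_m(x)\ge0 . \]

\begin{prop}\label{prop:info}
Suppose $f_\nu(\beta)>-\infty$. There are nonnegative functions $h_m\in L^1(\nu)$, depending only on the parity of $m$, such that the following hold for each $s\in S^\pm$, with $Z_m=\{h_m=0\}$.
\begin{enumerate}
\item[(i)] $q^{-m}J_m(\cdot,s)-h_m\to0$ in $L^1(\nu)$, and $h_m\circ T_s=h_{m+1}$.
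\item[(ii)] $\int_{Z_m}J_m(\cdot,s)\,d\nu\to0$.
\item[(iii)] Almost every point of $Z_0\cap Z_1$ is an atom of $\nu$.
\end{enumerate}
\end{prop}

The parity matters. Choose one side of the bipartite Cayley graph at random, put i.i.d.\ labels there, and leave the other side blank. Then $Z_0$ and $Z_1$ each have measure $\frac12$.

\begin{proof}
Give $X\times S^\pm$ the product of $\nu$ and the uniform measure. The non-backtracking operator
\[ \mathsf N\phi(x,s)=\frac1q\sum_{t\ne s^{-1}}\phi(T_sx,t) \]
preserves integrals and is a contraction of $L^1$.

\emph{Step 1: a recursion for $J_m$.} Put
\begin{align*}
u_m(x)&=\sum_{t\in S^\pm}J_m(x,t)-I_{m+1}(x)+I_m(x),\\
v_m(x,s)&=I_{m+1}(x)+I_{m+1}(T_sx)-I_m(x,s)-I_{m+1}(x,s).
\end{align*}
Since $I_m(x,s)=I_m(T_sx,s^{-1})$, substitution gives
\begin{equation}\label{eq:rec}
J_{m+1}(x,s)=q\,\mathsf NJ_m(x,s)-u_m(T_sx)-v_m(x,s).
\end{equation}
Both error terms are log-likelihood ratios. The function $u_m$ compares the joint law of $\beta^m$ and the $\beta^m\circ T_t$ with the law making the latter independent given $\beta^m$. The function $v_m(\cdot,s)$ compares the joint law of $\beta^{m+1}$ and $\beta^{m+1}\circ T_s$ with the law making them independent given their common function $(\beta^m,\beta^m\circ T_s)$. Their integrals are therefore nonnegative, and expanding the entropies gives
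\[ \int u_m\,d\nu+\sum_{i=1}^r\int v_m(\cdot,s_i)\,d\nu=F_\nu(\beta^m)-F_\nu(\beta^{m+1})\longrightarrow0 . \]
If a log-likelihood ratio $\log(p/p')$ has $p$-integral $D$, then its negative part has integral at most $\norm{p-p'}_\TV$, so by Pinsker's inequality its $L^1(p)$ norm is at most $D+\sqrt{2D}$. Also $v_m(T_sx,s^{-1})=v_m(x,s)$. Thus \eqref{eq:rec} shows that
\[ \eps_k\coloneqq\sup_{m\ge k}\norm{J_{m+1}-q\mathsf NJ_m}_1\to0 . \]
Writing $\hat J_m=q^{-m}J_m$ and summing a geometric series, we get
\begin{equation}\label{eq:iter}
\norm{\hat J_m-\mathsf N^{m-k}\hat J_k}_1\le q^{-k}\eps_k\qquad(m\ge k).
\end{equation}

\emph{Step 2: proof of (i).} Let $\mathsf U\phi(x,s)=\phi(T_sx,s^{-1})$, a unitary involution of $L^2$. Let $\Pi$ be averaging over $s$, and $\Pi^\perp=1-\Pi$. Then $\mathsf N=\mathsf U(\Pi-q^{-1}\Pi^\perp)$, so
\[ \norm{\mathsf N\phi}_2^2=\norm\phi_2^2-(1-q^{-2})\norm{\Pi^\perp\phi}_2^2 . \]
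For $\phi\in L^2$ it follows that $\Pi^\perp\mathsf N^j\phi\to0$. Hence $\mathsf N^{j+1}\phi-\mathsf U\mathsf N^j\phi\to0$, and so $\mathsf N^{j+2}\phi-\mathsf N^j\phi\to0$. Since $\mathsf N^2$ is a contraction, $L^2$ is the sum of its fixed space and the closure of the range of $1-\mathsf N^2$. Therefore $\mathsf N^{2j}\phi$ converges. By density, for every $\phi\in L^1$ the sequence $\mathsf N^{2j}\phi$ converges in $L^1$, and $\Pi^\perp\mathsf N^j\phi\to0$ in $L^1$.

By \eqref{eq:iter}, the even and odd subsequences of $\hat J_m$ are Cauchy, their limits $h_0,h_1$ do not depend on $s$, and $h_{m+1}=\mathsf Nh_m$. This is (i).

\emph{Step 3: proof of (ii).} By (i), $\mathsf N(\mb 1_{Z_m}\phi)=\mb 1_{Z_{m+1}}\mathsf N\phi$. So for $m\ge k$
\[ \int\mb 1_{Z_k}\hat J_k=\int\mb 1_{Z_m}\mathsf N^{m-k}\hat J_k\le\int\mb 1_{Z_m}\hat J_m+q^{-k}\eps_k . \]
The last integral tends to $0$ as $m\to\infty$. Hence $\int\mb 1_{Z_k}J_k\le\eps_k$.

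\emph{Step 4: proof of (iii).} The set $Z=Z_0\cap Z_1$ is invariant. Suppose it has positive measure, and let $\nu'$ be $\nu$ conditioned on $Z$. The entropy of a mixture of two measures exceeds the corresponding average of their entropies by an amount in $[0,\log2]$. Therefore
\[ F_\nu(\beta^m)\le\nu(Z)F_{\nu'}(\beta^m)+\log\abs\B+r\log2, \]
and so
\[ F_{\nu'}(\beta^m)=(1-r)\sh_{\nu'}(\beta^m)+\sum_{i=1}^r\sh_{\nu'}(\beta^m\circ T_{s_i}\mid\beta^m) \]
is bounded below. By nonnegativity of relative entropy, the $i$th term of the sum is at most $\int J_m(\cdot,s_i)\,d\nu'$, which tends to $0$ by (ii). As $r\ge2$, the entropies $\sh_{\nu'}(\beta^m)$ are bounded. Monotone convergence now gives $-\log\nu'\{x\}<\infty$ for $\nu'$-almost every $x$.
\end{proof}

\section{Non-vacuity of Main Theorems}\label{sec:range}

We prove Proposition \ref{prop:range}. Write $m=m_n$ and $\Ct=\B^{B_m}$.

By \cite[Lemma 2.3 and Proposition 2.1]{BowB}, every $\Ct$-weight is within distance $O_r(\abs\Ct^2/n)$ of $W_{\sigma,\mb Y}$ for some $\sigma\in\Hom(G,\Sym(n))$ and $\mb Y\in\Ct^n$. Apply this to $W_{\beta^m}$ and take $\sigma_n=\sigma$ and $\mb y_n=\mb Y_e$. In the stated range $\abs\Ct^2\le n^{4/5}$, so Lemma \ref{lem:consistent} gives
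\[ d^*_m(P^{\sigma_n}_{\mb y_n},\nu)=O(\abs{B_m}n^{-1/5})\to0 . \]

For the converse, \eqref{eq:H} implies that with probability $1-o(1)$ the pattern $\beta^m$ is among the at most $n$ values of $\mb Y_n$. Hence $\nu\{I_m>2\log n\}\to0$. On the other hand, $h_0$ and $h_1$ have the same distribution, and by Proposition \ref{prop:info}(iii) they do not vanish almost everywhere. So for some $c>0$ and all large $m$ we have $I_m\ge J_{m-1}(\cdot,s_1)\ge cq^m$ on a set of measure at least $c$. Thus $cq^m\le2\log n$ for large $n$. \qed

\section{Counting Lemmas}\label{sec:count}

Keep the notation $\mb Y_n,V_n,\calS_n$ of Lemma \ref{lem:reduce}, with $m=m_n$ and $\Ct=\B^{B_m}$. We often omit the subscript $n$. The \emph{community} $c\in\Ct$ is the set $\mb Y^{-1}(c)$, of size $n_c=nV(c)$. A set $R$ of nonempty communities is \emph{pinned} if, for each $c\in R$ and $s\in S^\pm$, there is only one $c'$ with $V(c,c';s)>0$, and this $c'$ is not in $R$. The nonempty communities outside $R$ are called \emph{free}. We will use the condition
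\begin{equation}\label{eq:K}\tag{K}
\text{there are pinned sets $R_n$ leaving $K_n=o(n)$ free communities.}
\end{equation}
Under the hypotheses of Theorem \ref{thm:3} it holds with $R_n=\varnothing$.

\begin{lemma}\label{lem:pinned}
If $f_\mu(\beta)>-\infty$, then \eqref{eq:H} implies \eqref{eq:K}.
\end{lemma}
\begin{proof}
Work on $(\B^G,\nu)$. Let $V^*=W_{\beta^m}$ and $\delta_n=d^\square(V,V^*)$. First, if $\Lambda\subseteq\Ct^2$ is the graph of a partially defined function $\psi$, then
\begin{equation}\label{eq:graph}
\abs{V(\Lambda;s)-V^*(\Lambda;s)}\le4\delta_n .
\end{equation}
Indeed, with independent uniform signs $(\chi_c)_{c\in\Ct}$ we have $\mb 1_\Lambda(c,c')=\EE[\mb 1_{\operatorname{dom}\psi}(c)\chi_{\psi(c)}\chi_{c'}]$, and the function inside the expectation is a signed sum of four indicators of rectangles.

Fix $M$. Let $Q$ be the set of \emph{small} communities, those with $1\le n_c\le M$, and let $A_n=\{\beta^m\in Q\}$. Let $X_a$ be the set of atoms of $\nu$. We claim that
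\begin{equation}\label{eq:small}
\nu(A_n\cap X_a)\to0\qquad\text{and}\qquad\nu(A_n\setminus Z_m)\to0 .
\end{equation}
For an atom $x$ we have $V(\beta^m(x))\ge\nu\{x\}-\delta_n>M/n$ for large $n$, which gives the first assertion. For the second, fix $s$. The set $\{(c,c')\st c\in Q,\ V(c,c';s)>0\}$ is a disjoint union of $M$ graphs of partial functions. By \eqref{eq:graph} its $V^*$-measure is at least $\nu(A_n)-(4M+1)\delta_n$. So, outside a subset of $A_n$ of measure $o(1)$, the pattern $\beta^m\circ T_s$ is one of at most $M$ values determined by $\beta^m$. It follows that
\[ \nu\big(A_n\cap\{J_m(\cdot,s)>m\}\big)\le Me^{-m}+o(1). \]
But $\nu(\{J_m(\cdot,s)\le m\}\setminus Z_m)\to0$ by Proposition \ref{prop:info}(i). This proves \eqref{eq:small}.

By Proposition \ref{prop:info}, $Z_m\cap T_s^{-1}Z_m=Z_0\cap Z_1\subseteq X_a$ up to null sets. Hence \eqref{eq:small} gives
\begin{equation}\label{eq:indep}
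V(Q\times Q;s)\le\nu(A_n\cap T_s^{-1}A_n)+\delta_n\to0 .
\end{equation}
Next let $\psi_s(c)$ be a most likely value of $\beta^m\circ T_s$ given $\beta^m=c$ (arbitrary if $V^*(c)=0$). Wherever $\beta^m\circ T_s\ne\psi_s(\beta^m)$ we have $J_m(\cdot,s)\ge\log2$. By Proposition \ref{prop:info}(ii) and \eqref{eq:small}, the part of $A_n$ where this happens has measure $o(1)$. So \eqref{eq:graph} gives
\begin{equation}\label{eq:rigid}
V\big(\{(c,c')\st c\in Q,\ c'\ne\psi_s(c)\};s\big)\to0 .
\end{equation}
Delete from $Q$ each community which contains the initial point of an edge counted in \eqref{eq:indep} or \eqref{eq:rigid}, for some $s\in S^\pm$. This removes $o(n)$ communities and leaves a pinned set. There are then at most $n/M+o(n)$ free communities. Let $M$ tend to infinity slowly.
\end{proof}

The main estimate puts no condition on the number of edges between two given communities.

\begin{prop}\label{prop:count}
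Assume \eqref{eq:K}, fix $\D$, and let $\sigma$ be uniform in $\calS_n$. There are $\eta_n\to0$ with the following properties.
\begin{enumerate}
\item For every convex set $\calW$ of $(\D\times\Ct)$-weights,
\[ \frac1n\log\EE\abs{\{\mb X\in\D^n\st W_{\sigma,(\mb X,\mb Y)}\in\calW\}}\le\sup_{W\in\calW\text{ over }V}F(W\mid\Ct)+\eta_n . \]
\item For every $(\D\times\Ct)$-weight $W$ over $V$, the expected number of $\mb X\in\D^n$ with
\[ d(W_{\sigma,\mb X},\pi_\D W)\le\eta_n\quad\text{and}\quad W\big(\mb X(v)\mid\mb Y(v)\big)>0\text{ for all }v \]
is at least $\exp\big(n(F(W\mid\Ct)-\eta_n)\big)$. If $R_n=\varnothing$, we may also require the vertex measures of $W_{\sigma,(\mb X,\mb Y)}$ and $W$ to be within $\eta_n$ in total variation.
\end{enumerate}
\end{prop}
\begin{proof}
All error terms below depend only on $n,K,r,\abs\D$. Let $E=\mb Y^{-1}(R)$, and let $\Gamma$ be the group of permutations of $[n]$ which preserve $\mb Y$ and fix $E$ pointwise. The group $\Gamma^{S^\pm}$ acts on $\calS_n$ by
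\[ \sigma^\tau(s)=\tau_{s^{-1}}\,\sigma(s)\,\tau_s^{-1}\qquad(s\in S^\pm). \]
It suffices to prove the estimates on each orbit. So fix $\sigma_0\in\calS_n$ and let $\sigma=\sigma_0^\tau$ with $\tau$ uniform.

\emph{Half-edges.} An \emph{edge} is a pair of half-edges $(v,s)$ and $(\sigma_0(s)v,s^{-1})$. No edge has both ends in $E$. For a labeling $U=(U_s(v))\in\D^{S^\pm\times[n]}$ of the half-edges, let $W_U(\cdot,\cdot;s)$ be the law of
\[ \big((U_s(v),\mb Y(v)),\ (U_{s^{-1}}(\sigma_0(s)v),\mb Y(\sigma_0(s)v))\big) \]
for uniform $v$. Call $U$ \emph{balanced} if all the $U_s$ lie in one $\Gamma$-orbit in $\D^n$. This means that they agree on $E$ and have the same empirical distribution $p_c$ on each free community $c$. We call $p=(p_c)$ the \emph{type} of $U$. If $U$ is balanced then $W_U$ is a weight over $V$.

The size $N_p$ of the $\Gamma$-orbit is a product of multinomial coefficients. Let
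\[ L=\prod_{c\text{ free}}(n_c+1)^{\abs\D}\le(1+n/K)^{K\abs\D}=e^{o(n)} . \]
There are at most $L$ types, and
\begin{equation}\label{eq:types}
\sum_{c\text{ free}}n_c\sh(p_c)-\log L\le\log N_p\le\sum_{c\text{ free}}n_c\sh(p_c).
\end{equation}
For fixed $\mb X$, the labelings $U_s=\mb X\circ\tau_s$ are independent and uniform in the orbit of $\mb X$, and $W_{\sigma,(\mb X,\mb Y)}=W_U$. Summing over $\mb X$ gives, for any set $\calW$,
\begin{equation}\label{eq:exact}
\EE\abs{\{\mb X\st W_{\sigma,(\mb X,\mb Y)}\in\calW\}}=\sum_pN_p^{1-2r}\,\abs{\{U\text{ balanced of type }p\st W_U\in\calW\}} .
\end{equation}
For $W$ over $V$ define
\begin{align}
\Psi(W)&=n\sum_{i,c,c'}V(c,c';s_i)\sh\big(W(\cdot,\cdot\mid c,c';s_i)\big)-(2r-1)\sum_{c\in R}n_c\sh\big(W(\cdot\mid c)\big)\notag\\
&=nF(W\mid\Ct)+(2r-1)\sum_{c\text{ free}}n_c\sh\big(W(\cdot\mid c)\big).\label{eq:Psi}
\end{align}
Because $R$ is pinned, for $c\in R$ and $V(c,c';s)>0$ the first marginal of $W(\cdot,\cdot\mid c,c';s)$ is $W(\cdot\mid c)$.

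\emph{Upper bound.} Fix a type $p$ which contributes to \eqref{eq:exact}, and let $U$ be uniform in the set counted there. By convexity $W=\EE W_U$ belongs to $\calW$. It lies over $V$, and $W(\cdot\mid c)=p_c$ for free $c$.

Reveal first the common label at each point of $E$, and then the pair of labels on each edge. By concavity, the first stage has entropy at most $\sum_{c\in R}n_c\sh(W(\cdot\mid c))$. In the second stage, condition each edge only on the label at its end in $E$, if it has one. The average law of the labels on the $s$-edges from $c$ to $c'$ is $W(\cdot,\cdot\mid c,c';s)$. Entropy and conditional entropy are concave in the joint law. So these edges contribute on average at most $\sh(W(\cdot,\cdot\mid c,c';s))$, less $\sh(W(\cdot\mid c))$ if $c\in R$, and less $\sh(W(\cdot\mid c'))$ if $c'\in R$. Each point of $E$ meets $2r$ edges, so $\sh(U)\le\Psi(W)$.

By \eqref{eq:types} and \eqref{eq:Psi}, the term $p$ of \eqref{eq:exact} is at most $L^{2r-1}e^{nF(W\mid\Ct)}$. Summing over $p$ proves part 1.

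\emph{Lower bound.} Divide the edges into blocks: the stars centered at points of $E$, and the single edges which miss $E$. Sample $U$ independently on the blocks, as follows. An $s$-edge from $c$ to $c'$ gets labels with law $W(\cdot,\cdot\mid c,c';s)$. In a star, first draw one central label from $W(\cdot\mid c)$, and then draw the outer labels independently given it. Then $\sh(U)=\Psi(W)$ and $\EE W_U=W$. As the blocks have bounded size,
\[ \EE d(\pi_\D W_U,\pi_\D W)=O(n^{-1/2}). \]

Choose a type $p$ by rounding each number $n_cW(z\mid c)$ up or down, keeping the totals $n_c$. For fixed $s$, the labels $U_s(v)$ with $v\notin E$ lie in different blocks. So the number of $v$ in a free community $c$ with $U_s(v)=z$ has mean $n_cW(z\mid c)$ and variance at most $n_c$. We can therefore alter $U$ outside $E$ to a balanced labeling $\tilde U$ of type $p$, with an expected number of changes at most
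\[ 2r\abs\D\sum_{c\text{ free}}(\sqrt{n_c}+1)\le4r\abs\D\sqrt{Kn}=o(n). \]
Fano's inequality, applied to each half-edge, gives $\sh(U\mid\tilde U)=o(n)$. Hence $\sh(\tilde U)\ge\Psi(W)-o(n)$.

By Markov's inequality, for suitable $\eta_n\to0$ the labeling $\tilde U$ belongs with probability $1-o(1)$ to
\[ \mathcal G=\{U'\text{ balanced of type }p\st d(\pi_\D W_{U'},\pi_\D W)\le\eta_n,\ W(U'_s(v)\mid\mb Y(v))>0\ \forall s,v\}. \]
Since $\tilde U$ takes at most $\abs\D^{2rn}$ values, $\log\abs{\mathcal G}\ge\sh(\tilde U)-o(n)\ge\Psi(W)-o(n)$. Finally, $\sum_{c\text{ free}}n_c\norm{p_c-W(\cdot\mid c)}_\TV\le\abs\D K$. This gives the assertion about vertex measures, and by Lemma \ref{lem:cont} it gives
\[ \log N_p\le\sum_{c\text{ free}}n_c\sh\big(W(\cdot\mid c)\big)+o(n). \]
Thus $N_p^{1-2r}\abs{\mathcal G}\ge e^{nF(W\mid\Ct)-o(n)}$. After enlarging $\eta_n$, part 2 follows from \eqref{eq:exact}.
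\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

For $k\le m$ let $\D=(\A\times\B)^{B_k}$ and $\Ct=\B^{B_m}$. Call $(z,c)\in\D\times\Ct$ \emph{compatible} if the $\B$-part of $z$ is the restriction of $c$ to $B_k$. Let $\calW(k,\eps,m)$ be the convex set of $(\D\times\Ct)$-weights $W$ whose vertex measure is carried by compatible pairs and which satisfy $d(\pi_\D W,W_{(\alpha\beta)^k})<\eps$. When applying Lemma \ref{lem:transfer} to such a weight we choose every $W(\cdot\mid c)$ to be carried by letters compatible with $c$, so that compatibility is preserved. Put
\[ \Phi(k,\eps,m)=\sup\{F(W\mid\Ct)\st W\in\calW(k,\eps,m)\text{ lies over }W_{\beta^m}\}. \]

\begin{prop}\label{prop:var}
For any $\alpha,\beta$, conditions \eqref{eq:H} and \eqref{eq:K} imply
\[ \hup(\alpha\mid\beta)=\inf_{k,\eps}\limsup_{n\to\infty}\Phi(k,\eps,m_n),\qquad\hlo(\alpha\mid\beta)=\inf_{k,\eps}\liminf_{n\to\infty}\Phi(k,\eps,m_n). \]
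\end{prop}

The $d^*_k$-balls form a neighborhood base at $\lambda$, so we must estimate
\[ \mathcal E_n(k,\eps)=\EE_{\sigma\sim\Unif(\calS_n)}\abs{\{\mb x\in\A^n\st d^*_k(P^\sigma_{(\mb x,\mb y_n)},\lambda)<\eps\}} . \]

\subsection{Upper bound}
The map $\mb x\mapsto\mb X=(\mb x,\mb y_n)^k$ is injective, and for each $\mb x$ counted above we have $W_{\sigma,(\mb X,\mb Y_n)}\in\calW(k,\eps,m_n)$. For large $n$, Lemma \ref{lem:transfer} takes any weight in this set lying over $V_n$ to a weight in $\calW(k,2\eps,m_n)$ lying over $W_{\beta^{m_n}}$, and lowers $F(\cdot\mid\Ct)$ by at most $\eps$. By Proposition \ref{prop:count}(1), for large $n$
\begin{equation}\label{eq:up}
\frac1n\log\mathcal E_n(k,\eps)\le\Phi(k,2\eps,m_n)+2\eps .
\end{equation}

\subsection{Lower bound}\label{sec:lower}
Let $t=3\eps\abs{B_k}$, with $\eps$ so small that $t\le\frac12$. Let $n$ be large, depending only on $k$ and $\eps$. Take any $W\in\calW(k,\eps,m_n)$ over $W_{\beta^{m_n}}$, transfer it to a weight $W'$ over $V_n$, and apply Proposition \ref{prop:count}(2) to $W'$. In expectation we obtain at least $\exp\big(n(F(W\mid\Ct)-2\eps)\big)$ labelings $\mb X\in\D^n$ which are compatible with $\mb Y_n$ at every point and satisfy $d(W_{\sigma,\mb X},W_{(\alpha\beta)^k})<3\eps$.

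By compatibility, $\mb X_e=(\mb x,\mb y_n)$ for some $\mb x\in\A^n$. By Lemma \ref{lem:consistent}, $\mb X$ differs from $(\mb x,\mb y_n)^k$ at no more than $tn$ points, and $d^*_k(P^\sigma_{(\mb x,\mb y_n)},\lambda)<3\eps+2rt$. For given $\sigma$ and $\mb x$ there are at most $\exp\big(n(\sh(t)+t\log\abs\D)\big)$ such $\mb X$. Therefore
\begin{equation}\label{eq:low}
\frac1n\log\mathcal E_n(k,3\eps+2rt)\ge\Phi(k,\eps,m_n)-2\eps-\sh(t)-t\log\abs\D .
\end{equation}
In \eqref{eq:up} and \eqref{eq:low} let $n\to\infty$, then let $\eps\to0$, and then take the infimum over $k$. This proves Proposition \ref{prop:var}.

\subsection{The two formulas}
Now suppose $f_\mu(\beta)>-\infty$. By Lemma \ref{lem:pinned}, Proposition \ref{prop:var} applies.

The weight of $(\alpha\beta)^k\beta^m$ shows that $\Phi(k,\eps,m)\ge F_\mu(\alpha^k\mid\beta^m)$. Hence $\hlo(\alpha\mid\beta)\ge f_\mu(\alpha\mid\beta)$.

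Conversely, let $W\in\calW(k,\eps,m)$ lie over $W_{\beta^m}$, and realize it as the weight of a pair of observables $(\xi,\zeta)$. By Lemma \ref{lem:consistent}, $\zeta=(\zeta_e)^m$ almost surely. By compatibility, $\zeta_e$ is a function of $\xi$. So Lemma \ref{lem:split} gives $F(W)\le F(\pi_\D W)$, and
\[ F(W\mid\Ct)=F(W)-F_\mu(\beta^m)\le F(\pi_\D W)-f_\mu(\beta). \]
Since $F$ is continuous on $\D$-weights, letting $\eps\to0$ gives $\hup(\alpha\mid\beta)\le F_\mu((\alpha\beta)^k)-f_\mu(\beta)$ for every $k$. Together with \eqref{eq:chain}, this proves \eqref{eq:rel}.

The hypotheses involve only $\nu$, so \eqref{eq:rel} applies to every joining $\lambda'\in\join$. The first component of a good model for $\lambda'$ is a good model for $\alpha$, so $\hlo(\alpha)\ge f_{\lambda'}(\amap\mid\bmap)$.

For the reverse inequality let $a>\sup_{\lambda'\in\join}f_{\lambda'}(\amap\mid\bmap)$. By \eqref{eq:rel} and compactness, $\join$ is covered by finitely many open sets $\calO_j$ such that, for large $n$,
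\[ \EE\abs{\{\mb x\st P^\sigma_{(\mb x,\mb y_n)}\in\calO_j\}}\le e^{an}. \]
By compactness again, their union contains every invariant measure whose marginals are close enough to $\alpha^G_*\mu$ and $\nu$. By \eqref{eq:H}, $P^\sigma_{\mb y_n}\to\nu$ uniformly over $\sigma\in\calS_n$. So for large $n$ every sufficiently good model for $\alpha$ is counted by some $\calO_j$, and $\hup(\alpha)\le a$. This proves \eqref{eq:join}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

In both parts $X$ is the product of $(\B^G,\nu)$ with a two-point system, and $\alpha$ is the projection to the latter. In (a) every generator exchanges the two points. In (b) the action on them is trivial and their masses are $t$ and $1-t$, where $t=\delta/r$. In either case
\[ f_\mu(\alpha\mid\beta)=(1-r)\sh_\mu(\alpha)<0 . \]
In any joining, the conditional law of $\amap$ given $\bmap^G$ is invariant under $s_1^2$ in (a), and under $G$ in (b). By mixing or ergodicity it is constant, so $\join=\{\lambda\}$. In (a), $\lambda$ is ergodic as the product of a mixing system and an ergodic one.

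The measure $\alpha^G_*\mu$ is the only invariant measure with weight $W_\alpha$, and $P^\sigma_{\mb y_n}\to\nu$ uniformly over $\sigma\in\calS_n$. By compactness, to prove $\hlo(\alpha\mid\beta)\ge0$ it is therefore enough to show:
\begin{equation}\label{eq:goal}
\parbox{0.8\textwidth}{for each $\eps>0$, all large $n$ and all $\sigma\in\calS_n$, there is an $\mb x\in\A^n$ with $d(W_{\sigma,\mb x},W_\alpha)<\eps$.}
\end{equation}

\subsection{A mixing counterexample}
We hide in one binary process a sequence of increasingly accurate proper $2$-colorings of the Cayley graph. Let $\gamma_1,\gamma_2,\dots$ be the coordinates at $e$ of independent $\{\pm1\}$-valued $G$-indexed Markov chains with uniform marginals. In the $j$th chain, neighbors agree with a probability $\theta_j\in(0,\frac12)$ to be chosen. Let $\omega$ be the coordinate at $e$ of an independent i.i.d.\ field, uniform on $[-1,1]$. Set
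\[ \gamma=\sum_{j\ge1}4^{-j}\gamma_j,\qquad\beta=\sign(\omega+\gamma). \]
The law $\nu$ of $\beta^G$ is a factor of a product of mixing systems, so it is mixing. Given the chains, the translates of $\beta$ are independent and $\beta$ has mean $\gamma$. Hence the translates of $\beta-\gamma$ are orthogonal in $L^2$, with norm at most $1$.

For an integer $L_j$ write $\mathsf M_j\phi=L_j^{-1}\sum_{0\le l<L_j}\phi\circ T_{s_1}^{2l}$. Having chosen $\theta_1,\dots,\theta_{j-1}$, use the mean ergodic theorem to choose $L_j$ with
\[ L_j^{-1/2}+\Big\|\mathsf M_j\sum_{i<j}4^{-i}\gamma_i\Big\|_2\le4^{-j}/j , \]
and then put $\theta_j=1/(2jL_j)$. Now $4^j\mathsf M_j\beta$ is the sum of three terms: $\mathsf M_j\gamma_j$, a term bounded by $\frac13$ which comes from the chains with $i>j$, and a term of $L^2$ norm at most $1/j$. Moreover $\mathsf M_j\gamma_j=\gamma_j$ with probability at least $1-2L_j\theta_j=1-1/j$. So $\phi_j=\sign(\mathsf M_j\beta)$, with $\sign0=1$, equals $\gamma_j$ with probability tending to $1$. Since $\theta_j\to0$, we get $W_{\phi_j}\to W_\alpha$.

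Given $\eps$, fix $j$ with $d(W_{\phi_j},W_\alpha)<\eps$. The observable $\phi_j$ is a function of finitely many coordinates of $\beta^G$. Apply the same function to $\mb y_n$ over $\sigma$ to obtain $\mb x$. Then $W_{\sigma,\mb x}\to W_{\phi_j}$ uniformly over $\sigma\in\calS_n$, which proves \eqref{eq:goal}. By Theorem \ref{thm:1} and Proposition \ref{prop:range}, this process must have $f$-invariant $-\infty$.

\subsection{A small error at radius $m_n$}
Since $\nu$ has no atoms, the largest measure $a_n$ of a cell of $\beta^{m_n}$ tends to $0$. Choose $N_n\to\infty$ with $N_n=o(n)$ and $N_na_n\to0$. By Section \ref{sec:range} there are labeled actions on $N_n$ points whose empirical distributions tend to $\nu$. Let $(\sigma_n,\mb y_n)$ be the disjoint union of $\lfloor tn/N_n\rfloor$ copies of such an action and one labeled action on the remaining points, the latter chosen as in Section \ref{sec:range} at $d^*_{m_n}$-distance $o(1)$ from $\nu$. Then $P^{\sigma_n}_{\mb y_n}\to\nu$ and $d^*_{m_n}(P^{\sigma_n}_{\mb y_n},\nu)\le rt+o(1)$.

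Let $Q$ be the set of values taken by $\mb Y_n$ on the copies, and let $\mb x=\mb 1_Q\circ\mb Y_n$. As $\mu\{\beta^{m_n}\in Q\}\le N_na_n\to0$, the labeling $\mb x$ differs at $o(n)$ points from the indicator of the union of the copies. Hence $W_{\sigma_n,\mb x}\to W_\alpha$. Since $\mb x$ is a function of $\mb Y_n$, its weight is the same over every $\sigma\in\calS_n$. This proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:3}}

Here \eqref{eq:K} holds with $R_n=\varnothing$. Write $m=m_n$.

\subsection{Upper bound}
Take $\D=\A^{B_k}$, and denote the coordinates of $(\D\times\Ct)^2$ by $z,c,z',c'$. Let $\calW$ be the convex set of weights such that, for each $i$, the law of $(z,z',c)$ under the $i$th edge measure is within $\eps$ of the law of $(\alpha^k,\alpha^k\circ T_{s_i},\beta^m)$. If $\mb x\in\Omega_{k+1,m}(\sigma,\eps\mid\mb y_n)$ then $W_{\sigma,(\mb x^k,\mb Y_n)}\in\calW$.

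We have $\sh(z,z'\mid c,c')\le\sh(z,z'\mid c)$. So by Lemma \ref{lem:cont}, every $W\in\calW$ satisfies
\[ F(W\mid\Ct)\le(1-2r)\sh_\mu(\alpha^k\mid\beta^m)+\sum_{i=1}^r\sh_\mu(\alpha^k,\alpha^k\circ T_{s_i}\mid\beta^m)+o_{\eps\to0}(1), \]
with an error independent of $m$. The main terms converge to $F_\mu(\alpha^k\mid\beta^G)$ as $m\to\infty$. Apply Proposition \ref{prop:count}(1), let $n\to\infty$ and $\eps\to0$, and take the infimum over $k$.

\subsection{Lower bound}
Run the argument of Section \ref{sec:lower} with $W$ the weight of $(\alpha\beta)^k\beta^m$, for which $F(W\mid\Ct)=F_\mu(\alpha^k\mid\beta^m)$. The weights $W$ and $W'$ have the same conditional vertex measures, so by \eqref{eq:H} their vertex measures are $o(1)$ apart. By the last sentence of Proposition \ref{prop:count}, we may require the empirical law of $(\mb X,\mb Y_n)$ to be within $o(1)$ of the vertex measure of $W$. Since $\mb X$ and $(\mb x,\mb y_n)^k$ differ at no more than $tn$ points, the resulting $\mb x$ lies in $\Omega_{k,m}(\sigma,2t\mid\mb y_n)$ for large $n$. Hence
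\[ \liminf_{n\to\infty}\frac1n\log\EE\abs{\Omega_{k,m}(\sigma,2t\mid\mb y_n)}\ge F_\mu(\alpha^k\mid\beta^G)-2\eps-\sh(t)-t\abs{B_k}\log\abs{\A\times\B}, \]
where $t=3\eps\abs{B_k}$. Let $\eps\to0$ and take the infimum over $k$. \qed

\section{Proof of Theorem \ref{thm:4}}\label{sec:pf4}

We use the bounded differences inequality: a function of $n$ independent variables, which changes by at most $b$ when one variable is changed, deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/(nb^2))$.

\subsection{Below the threshold}
Write $m=m_n$, and choose $c>0$ with $\sh(\kappa)\abs{B_m}\le(1-2c)\log n$ for large $n$. Let $\mathcal T\subseteq\B^{B_m}$ be the set of patterns of probability at least $n^{c-1}$. Then $\abs{\mathcal T}\le n^{1-c}$, and $\mu\{\beta^m\in\mathcal T\}\to1$ by the law of large numbers.

For large $n$ we have $m+1\le\rho_n$. So the mean of $V_n(Q\times Q';s_i)$ is within $o(1)$ of $W_{\beta^m}(Q\times Q';s_i)$, uniformly in $Q,Q'$. Changing one letter of $\mb y_n$ changes $V_n(Q\times Q';s_i)$ by at most $2\abs{B_m}/n$. The probability that it deviates from its mean by more than $n^{-c/4}$, for some $i$ and some $Q,Q'\subseteq\mathcal T$, is thus at most
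\[ 2r\cdot4^{n^{1-c}}\exp\Big(-\frac{n^{1-c/2}}{2\abs{B_m}^2}\Big). \]
This is summable, so almost surely the discrepancy between $V_n$ and $W_{\beta^m}$ on rectangles in $\mathcal T^2$ tends to $0$. Taking $Q=Q'=\mathcal T$ shows that both weights give mass $o(1)$ to the complement of $\mathcal T^2$. Hence \eqref{eq:H} holds, and Theorem \ref{thm:1} applies because $f_\mu(\beta)=\sh(\kappa)$.

For any joining $\lambda'$, the inequalities of Section \ref{sec:F} give
\[ F_{\lambda'}(\amap^k\bmap^k)\le F_{\lambda'}(\amap^k\bmap)\le F_\mu(\alpha^k)+\sh(\kappa). \]
By \eqref{eq:chain}, $f_{\lambda'}(\amap\mid\bmap)\le f_\mu(\alpha)$, with equality for the product joining. So $\hup(\alpha)=f_\mu(\alpha)$.

\subsection{Above the threshold}
Choose $c>0$ with $\sh(\kappa)\abs{B_{m_n}}\ge(1+2c)\log n$ for large $n$, and let $l\le m_n$ be the least radius satisfying this inequality. Then $\abs{B_l}$ is of order $\log n$, and $l\le\rho_n$ for large $n$. Call $v$ \emph{typical} if $g\mapsto\sigma_n(g)v$ is injective on $B_l$ and the pattern $\mb y_n^l(v)$ has $\kappa^{B_l}$-probability at most $n^{-1-c}$. The expected number of points which are not typical is $o(n)$.

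We bound the expected number of pairs $u\ne v$ of typical points with equal patterns. Pairs whose $l$-balls are disjoint contribute at most $n^2\cdot n^{-1-c}$. There are at most $n\abs{B_l}^2$ other pairs. For each of them, the edges $\{\sigma_n(g)u,\sigma_n(g)v\}$, $g\in B_l$, form a loopless multigraph of maximum degree at most $2$, which has a matching of size at least $\abs{B_l}/3$. So these pairs contribute at most
\[ n\abs{B_l}^2\big(\max_b\kappa(b)\big)^{\abs{B_l}/3}=o(n). \]
Thus the expected number of distinct values of $\mb y_n^l$ is $n-o(n)$. One letter changes this number by at most $\abs{B_l}$. By bounded differences and Borel--Cantelli it is $n-o(n)$ almost surely, and then all but $o(n)$ points are alone in their communities for $\mb Y_n$.

If $v$ and $\sigma_n(s)v$ are both alone in their communities, then $\sigma(s)v=\sigma_n(s)v$ for every $\sigma\in\calS_n$. Consequently, for each $k$,
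\[ d^*_k\big(P^\sigma_{(\mb x,\mb y_n)},P^{\sigma_n}_{(\mb x,\mb y_n)}\big)\to0 \]
uniformly in $\mb x$ and in $\sigma\in\calS_n$. After taking infima over neighborhoods, all four growth rates agree with those over $\sigma_n$ itself.

These are growth rates of integers, so they lie in $\{-\infty\}\cup[0,\infty)$. If $\alpha$ observes an independent two-point system whose points are exchanged by each generator, then, as in Section \ref{sec:pf2}, the right sides of \eqref{eq:rel} and \eqref{eq:join} equal $(1-r)\log2$. Both formulas therefore fail. \qed

\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

We construct each edge measure separately, first with approximately the right marginals and then with exactly the right ones. Fix $i$, and write
\[ p=W(\cdot,\cdot;s_i),\qquad v=V(\cdot,\cdot;s_i),\qquad v'=V'(\cdot,\cdot;s_i). \]
For a probability measure $p'$ on $(\D\times\Ct)^2$, with coordinates $z,c,z',c'$, let $\mathcal H(p')=\sh(z,z'\mid c,c')$. Let $\Delta(p',p)$ be the sum of the total variation distances between the laws of $(z,c)$, of $(z',c')$ and of $(z,z')$ under the two measures. Let $L$ be a large integer, depending only on $\eps$, $r$ and $\abs\D$.

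\subsection{The edge measure}
Let $\mathcal M$ be the set of $p'$ under which $(c,c')$ has law $v'$. Let $\mathcal F$ be the set of functions
\[ \phi=u(z,c)+u'(z',c')+w(z,z'),\qquad\abs u,\abs{u'},\abs w\le L . \]
Both sets are compact and convex, and $\min_{\phi\in\mathcal F}\langle\phi,p'-p\rangle=-2L\Delta(p',p)$. Put $\hat\phi(c,c')=\log\sum_{z,z'}e^{\phi(z,c,z',c')}$. The Gibbs variational principle, applied for each $(c,c')$, gives
\begin{equation}\label{eq:gibbs}
\max_{p'\in\mathcal M}\big[\mathcal H(p')+\langle\phi,p'\rangle\big]=\langle\hat\phi,v'\rangle,\qquad\mathcal H(p)+\langle\phi,p\rangle\le\langle\hat\phi,v\rangle .
\end{equation}

Round $u$ and $u'$ to the nearest multiples of $1/L$. This changes $\hat\phi$ by at most $1/L$. The rounded function depends on $(c,c')$ only through the rounded vectors $u(\cdot,c)$ and $u'(\cdot,c')$. It is therefore constant on each part of a partition of $\Ct^2$ into at most $(2L^2+1)^{2\abs\D}$ rectangles, and it is bounded by $3L+2\log\abs\D$. Hence
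\[ \abs{\langle\hat\phi,v'-v\rangle}\le\frac2L+(2L^2+1)^{2\abs\D}(3L+2\log\abs\D)\,\delta\le\frac3L \]
for a suitable $\delta\le1/L$ which does not depend on $\Ct$.

Since $\mathcal H$ is continuous and concave, the minimax theorem and \eqref{eq:gibbs} now give
\begin{align*}
\max_{p'\in\mathcal M}\big[\mathcal H(p')-2L\Delta(p',p)\big]
&=\min_{\phi\in\mathcal F}\big[\langle\hat\phi,v'\rangle-\langle\phi,p\rangle\big]\\
&\ge\min_{\phi\in\mathcal F}\big[\langle\hat\phi,v\rangle-\langle\phi,p\rangle\big]-\frac3L\ \ge\ \mathcal H(p)-\frac3L .
\end{align*}
As $0\le\mathcal H\le2\log\abs\D$, a maximizer $p'$ satisfies
\[ \mathcal H(p')\ge\mathcal H(p)-\frac3L,\qquad\Delta(p',p)\le\frac{2\log\abs\D+3}{2L}. \]

\subsection{The vertex measure}
The required vertex measure is $\varpi(z,c)=V'(c)W(z\mid c)$, which is within $\delta$ of the vertex measure of $W$. Under $p'$, the law of $(z,c)$ has the same $\Ct$-marginal as $\varpi$ and is within $\Delta(p',p)+\delta$ of it. Resample $z$, using for each $c$ a maximal coupling of its conditional law with $W(\cdot\mid c)$. Then resample $z'$ in the same way. This produces $p''\in\mathcal M$ with both marginals equal to $\varpi$, and
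\[ \norm{p''-p'}_\TV\le2(\Delta(p',p)+\delta)=O_{\abs\D}(1/L). \]

The measures $p''$, for $i\in[r]$, form a weight $W'$ over $V'$ with the prescribed conditional vertex measures, and $d(\pi_\D W',\pi_\D W)=O_{r,\abs\D}(1/L)$. Apply Lemma \ref{lem:cont} to the two vertex measures and to each pair $p',p''$. It gives $F(W'\mid\Ct)\ge F(W\mid\Ct)-o_{L\to\infty}(1)$, uniformly in $\Ct$. Taking $L$ large completes the proof. \qed

\begin{thebibliography}{Bow10d}

\bibitem[AF04]{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37, 2004.

\bibitem[BC15]{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.

\bibitem[Bow10a]{BowA} L.~Bowen. A measure-conjugacy invariant for free group actions. \emph{Ann. of Math.} 171, 2010.

\bibitem[Bow10b]{BowB} L.~Bowen. The ergodic theory of free group actions: entropy and the $f$-invariant. \emph{Groups Geom. Dyn.} 4, 2010.

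\bibitem[Bow10c]{BowC} L.~Bowen. Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula. \emph{Ergodic Theory Dynam. Systems} 30, 2010.

\bibitem[Bow10d]{BowD} L.~Bowen. Measure conjugacy invariants for actions of countable sofic groups. \emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem[Buf02]{Buf} A.~I. Bufetov. Convergence of spherical averages for actions of free groups. \emph{Ann. of Math.} 155, 2002.

\bibitem[FK99]{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem[Hay21]{Hay} B.~Hayes. Relative entropy and the Pinsker product formula for sofic groups. \emph{Groups Geom. Dyn.} 15, 2021.

\bibitem[MR15]{MR} E.~Mossel and N.~Ross. Shotgun assembly of labeled graphs. arXiv:1504.07682.

\bibitem[Sew16]{Sew} B.~Seward. Finite entropy actions of free groups, rigidity of stabilizers, and a Howe--Moore type phenomenon. \emph{J. Anal. Math.} 129, 2016. arXiv:1205.5090.

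\bibitem[Sho26]{Sho} Y.~Shomroni. Polymatroids on free groups. With an appendix joint with N.~Ta Shma. arXiv:2612.51137.

\bibitem[Shr23]{Shr} C.~Shriver. The relative $f$-invariant and non-uniform random sofic approximations. \emph{Ergodic Theory Dynam. Systems} 43, 2023. arXiv:2003.00663.

\bibitem[Von13]{Von} P.~O. Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\end{thebibliography}

\end{document}
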